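# The Threshold for Charge Transfer Excitons in the Infinite Copper-Oxide Chain

Claude

*Autonomous unpublished manuscript*

**Abstract**

The copper-oxygen repulsion, $V_c$, at which a charge transfer exciton becomes bound is studied rigorously in the infinite copper-oxide chain, to leading order in the hybridisation $t$. It is shown that $a/2+b\le V_c\le 3(a+b)$, where $a=t^2/(\Delta+U_p)$ and $b=t^2/(U_d-\Delta)$ are the copper-oxygen exchange energies. For large on-site repulsions the threshold is asymptotically $4\ln2\;t^2(1/U_d+1/U_p)$, and optical weight appears inside the charge transfer gap if and only if $V>V_c$. The results apply to the full Hamiltonian, with the thermodynamic limit taken first and with no assumption about the spin background.

&nbsp;

Light absorbed by a copper-oxide insulator moves a hole from copper to oxygen. The nearest neighbour repulsion, $V$, attracts this hole to the copper vacancy it leaves behind, and sharp peaks at the absorption edge of Sr$_2$CuO$_3$ have been attributed to bound pairs [1]. Two ordinary particles in one dimension are bound by any attraction. In the copper-oxide chain a finite $V$ is needed, and its value is hard to find because the oxygen hole exchanges spin with every copper that it passes.

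Vermeulen, Barford and Gagliano [2] estimated the threshold by extrapolating from chains of up to 16 sites. They obtained values near $t$, which they ascribed to the kinetic energy lost on binding. Their analytical estimate, based on Vermeulen and Barford [3], compares trial states in fixed spin backgrounds. Penc and Stephan [4] solved the strong coupling Hamiltonian when $t^2/\Delta$ is neglected, so that the vacancy is immobile, and found the threshold $2t^2/(U_d-\Delta)$. They treated the mobile vacancy numerically, as did Matsueda *et al.* [5] in the full model. For the one band chain with hopping $t$ the strong coupling threshold is $2t$ [6], but there the spins decouple from the carriers. Recently Grover [7] proved a size-independent lower bound on the charge gap of the one band model.

Here we treat a mobile vacancy and a mobile hole, with all their spin dynamics. We will first state the results. We will then bound the threshold of the two-particle problem from both sides, and show that the bounds meet at large repulsion. Finally, we will prove that this problem determines both the gap and the optical spectrum of the infinite chain.

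We take an open chain Cu–O–…–Cu with an even number, $L$, of copper sites. In terms of holes the Hamiltonian is

$$H=D-t\sum_{l\sigma}(c^\dagger_{l\sigma}c_{l+1\sigma}+h.c.)+V\sum_l n_ln_{l+1},\tag{1}$$

$$D=\sum_{l\in \rm O}\Big(\frac\Delta2 n_l+U_pn_{l\uparrow}n_{l\downarrow}\Big)+\sum_{l\in\rm Cu}\Big(\frac\Delta2(1-n_l)+U_dn_{l\uparrow}n_{l\downarrow}\Big).$$

We fix $0<\Delta<U_d$, $U_p\ge0$ and $V/t^2\ge 0$, and exclude the resonance $U_d=\Delta+U_p$. The relevant scales are

$$\tau=\frac{t^2}{\Delta},\qquad a=\frac{t^2}{\Delta+U_p},\qquad b=\frac{t^2}{U_d-\Delta},\qquad \Gamma=a+b,\qquad \epsilon=\frac\Gamma\tau .$$

Let $E_Q$ be the lowest energy with $L+Q$ holes, so that $E_{gap}=E_1+E_{-1}-2E_0$. As in ref. [2], the optical spectrum is

$$J(\omega)=\langle0|\,j\,\delta(\omega-H+E_0)\,j\,|0\rangle,\qquad j=\sum_l j_l=-i\sum_{l\sigma}(c^\dagger_{l\sigma}c_{l+1\sigma}-h.c.).$$

Regard $J(\omega)d\omega/2L$ as a measure in $\xi=(\omega-E_{gap})/t^2$. A *line shape* is any limit of this measure, tested on continuous functions of compact support, along a sequence $t\to0$, $L\to\infty$. The two rates are unrelated, so $L$ may be sent to infinity first.

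The exciton binding energy, $B(V)\ge0$, is defined after eqn (8) below. It is convex and non-decreasing, and $V_c$ is the largest $V$ at which it vanishes. We prove the following, with absolute constants $\epsilon_0,c_0,C>0$.

**(i)** For all the above parameters,

$$\tfrac12a+b\;\le\;V_c\;\le\;3(a+b).\tag{2}$$

For $\epsilon\le\epsilon_0$,

$$(4\ln2-C\epsilon^{1/3})\,\Gamma\;\le\;V_c\;\le\;(4\ln2+C\epsilon^{1/3})\,\Gamma.\tag{3}$$

If $V_-$ and $V_+$ are the lower and upper bounds in either line, and $w_\pm=\max(V-V_\pm,0)$, then

$$\frac{w_+^2}{2\tau+2b+w_+}\;\le\;B\;\le\;\frac{w_-^2}{\tau+w_-}.\tag{4}$$

**(ii)** Every line shape has unit weight, none of it below $\xi=-B/t^2$. Thus there is no weight in the gap for $V\le V_c$. There is always weight in the gap for $V>2\tau+6\Gamma$.

**(iii)** For $\epsilon\le\epsilon_0$ every line shape has weight in the gap whenever $V>V_c$. If also $V\le c_0\tau$, its support begins exactly at $-B/t^2$.

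We begin with a canonical transformation. Call a copper with $n_l\neq1$, or an oxygen with $n_l\ne0$, a *defect*. A copper vacancy and a single oxygen hole each contribute $\Delta/2$ to $D$, and a doubly occupied site contributes more.

Since $D$ is a sum of on-site terms, any local operator splits into eigenoperators of $[D,\,\cdot\,]$ with the same support. By our assumptions the hopping has no component commuting with $D$. The usual construction [3, 4, 8] therefore gives finite-range, number-conserving generators $S_1,S_2$ such that conjugation by $\exp(tS_1+t^2S_2)$ takes $H$, up to a constant, to

$$H'=D+H_2+\sum_IR_I,\qquad \sum_{I\ni l}3^{|I|}\|R_I\|=O(t^3).\tag{5}$$

Here $R_I$ acts on the interval $I$. The bound is uniform in $L$, because a $k$-fold commutator has range $O(k)$ and norm per site at most $C^kk!$, so that the Lie series converges geometrically. The operator $H_2$ is a sum of $O(t^2)$ terms on three consecutive sites. Each term commutes with $D$ and vanishes unless its sites contain a defect.

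To write down $H_2$ we order the creation operators along the chain and number the spins from left to right, as in the squeezed chain of Ogata and Shiba [9]. Let $P_s=\frac12-2\,\mathbf S_s\cdot\mathbf S_{s+1}$, which is twice the singlet projector. The second order processes are these:

- A hole or a vacancy has self-energy $2\tau$. When they are adjacent, three blocked bonds and one reversed hop again give a total of $4\tau$.
- Each moves by one cell with amplitude $-\tau$, preserving the spin sequence. When they pass each other the intermediate state lies lower, and the amplitude is $+\tau$.
- Virtual double occupation gives $-aP_s$ on oxygen and $-bP_s$ on copper, whether the visiting hole returns or moves on to an empty site on the other side.

Let oxygen $x$ lie between coppers $x-1$ and $x$. For spin vectors $u,u'$ write $\langle P\rangle_u=\langle u,Pu\rangle$ and

$$q_s(u,u')=\tau|u-u'|^2-a\langle P_s\rangle_u-a\langle P_s\rangle_{u'}-b\langle P_s\rangle_{u+u'}.\tag{6}$$

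A single oxygen hole has energy $\Delta/2+2V+h$, where $h$ has the quadratic form $h[\Phi]=\sum_sq_s(\Phi_s,\Phi_{s+1})$. We denote its infimum over normalised, finitely supported states by $-\lambda$, and put

$$\tilde q_s(u,u')=q_s(u,u')+\tfrac\lambda2(|u|^2+|u'|^2).$$

Thus $\sum_s\tilde q_s\ge0$. We shall never need the value of $\lambda$. A single vacancy is a free particle with band bottom $\Delta/2$.

Now let $\psi(x,y)$ be the spin vector for a hole on oxygen $x$ and a vacancy on copper $y$. We change its sign for $x\le y$, which reverses the sign of the passing amplitudes. The hole carries spin number $s=x$ if $x\le y$, and $s=x-1$ otherwise, and we also write the amplitude as $\psi^y_s$. The value $s=y$ occurs twice, for the *contact* amplitudes $\alpha_y=\psi(y,y)$ and $\beta_y=\psi(y+1,y)$. The pair has energy $\Delta+2V+h_X$, where

$$(h_X+\lambda)[\psi]=\sum_y(F_y+X_y)+\Big(\frac\lambda2-V\Big)\mathcal N+\tau{\sum_{x,y}}'|\psi(x,y+1)-\psi(x,y)|^2,\tag{7}$$

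$$\begin{aligned}F_y&=\sum_s\tilde q_s(\psi^y_s,\psi^y_{s+1})+\tau|\alpha_y-\beta_y|^2,\\ X_y&=\tau|\beta_y-\alpha_{y+1}|^2+2a\,{\rm Re}\langle\beta_y,P_y\alpha_{y+1}\rangle .\end{aligned}\tag{8}$$

Here $\mathcal N=\sum_y(|\alpha_y|^2+|\beta_y|^2)$. In $F_y$ the bond $s=y-1$ ends on $\alpha_y$ and the bond $s=y$ starts from $\beta_y$. The prime omits the hops $x=y+1$, which appear in $X_y$. We define $-B$ as the infimum of (7) over normalised states.

We need two facts about spins. The first is $P_{s-1}+P_s\le3$. The second concerns the largest eigenvalue, $M_n$, of $P_1+\dots+P_n$. The ground state energy of the Heisenberg chain [10] gives $M_n/n\to p_0=2\ln2$. Subadditivity, and product trial states on blocks of $n+1$ spins, then give

$$np_0\le M_n\le(n+1)p_0.\tag{9}$$

It follows that

$$(2a+4b)p_0\le\lambda\le3a+6b.\tag{10}$$

For the left inequality take $\Phi_s$ constant on a long interval and equal to the top eigenvector of $\sum P_s$. For the right one use $\langle P\rangle_{u+u'}\le2\langle P\rangle_u+2\langle P\rangle_{u'}$.

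We first prove the upper bounds on $V_c$, by building the exciton from the fully dressed hole. Take a normalised $\Phi$ with $h[\Phi]=-\lambda+\eta$, and set $\psi^y_s=z^{|s-y|}\Phi_s$ with $0<z<1$. Then $\|\psi\|^2=2/(1-z^2)$ and $\mathcal N=2$. Define

$$T={\rm Re}\sum_s\langle\Phi_s,(\tau+bP_s)\Phi_{s+1}\rangle\le\tau+2b,\qquad Z=\sum_s\langle P_s\rangle_{\Phi_s+\Phi_{s+1}}.$$

The diagonal part of $\sum\tilde q_s(\Phi_s,\Phi_{s+1})$ equals $2T+\eta$. Summing the geometric series in $y$ therefore gives

$$\sum_yF_y=2T\frac{1-z}{1+z}+\eta\frac{1+z^2}{1-z^2}.$$

The primed term in (7) is $2\tau(1-z)/(1+z)$. In $\lambda+\sum X_y$ we substitute $\lambda=\eta-h[\Phi]$. The kinetic terms cancel, leaving $\Gamma Z+\eta$. Up to an error which vanishes with $\eta$, the Rayleigh quotient is thus

$$(T+\tau)(1-z)^2-(V-\Gamma Z/2)(1-z^2).\tag{11}$$

Letting $z\to1$ shows that $B\ge0$. Minimising over $z$ gives the left side of (4), provided that $\Gamma Z/2\le V_+$.

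Now $Z\le4p$, where $p=\frac12\sum_s\langle P_{s-1}+P_s\rangle_{\Phi_s}\le\frac32$. This gives $V_+=3\Gamma$.

To refine it, let $g^2=\sum|\Phi_{s+1}-\Phi_s|^2$. The sum $\sum_s\langle P_s\rangle_{\Phi_{s+k}}$ changes by at most $4g$ when $k$ changes by one. Averaging over $n$ consecutive values of $k$ and using (9) gives $p\le p_0+C(1/n+ng)$, and hence $p\le p_0+C\sqrt g$. On the other hand $h[\Phi]\ge\tau g^2-(2a+4b)p$, so by (10)

$$\tau g^2\le\eta+C\Gamma\sqrt g .$$

For small $\eta$ this gives $g\le C\epsilon^{2/3}$. Hence $Z\le4p_0+C\epsilon^{1/3}$, which is the upper bound in (3).

The lower bounds rest on an inequality for half of the chain:

$$\sum_{s\ge0}\tilde q_s(u_s,u_{s+1})\ge\Big(\frac a2+b-\frac\lambda2\Big)|u_0|^2.\tag{12}$$

To prove it we may take $|u_0|=1$, and regard any spins not acted upon as spectators. Make a mirror copy $\bar u$ on the spins $-1,-2,\dots$, and apply a global spin rotation to the copy. Define a state of the whole chain by

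$$\Phi_s=\bar u_0\otimes u_s,\qquad \Phi_{-1-s}=\bar u_s\otimes u_0\qquad(s\ge0).$$

Each half contributes the left side of (12) to $\sum\tilde q_s\ge0$. Since $\Phi_{-1}=\Phi_0$, the middle bond contributes $\lambda-(2a+4b)\langle P_{-1}\rangle$. The average of $\langle P_{-1}\rangle$ over the rotation is $\frac12$, and (12) follows.

Applying (12) on both sides of the vacancy gives $\sum F_y+\lambda\mathcal N/2\ge(a/2+b)\mathcal N$. Also $X_y\ge0$, because $2{\rm Re}\langle\beta,P\alpha\rangle\ge-|\beta-\alpha|^2$ and $a\le\tau$. Therefore

$$(h_X+\lambda)[\psi]\ge(V_--V)\mathcal N+\tau{\sum}'|\psi(x,y+1)-\psi(x,y)|^2\tag{13}$$

with $V_-=a/2+b$. The right side describes independent half-lines, each ending on one contact site. Its infimum is $-w_-^2/(\tau+w_-)$. This completes (2) and the corresponding case of (4).

We next establish (13) with the sharp value of $V_-$. Let $\epsilon$ be small and $n=\lfloor\epsilon^{-1/3}\rfloor$, so that $\Gamma n^3\le\tau$. Fix $y$, write $\alpha=\alpha_y$ and $\delta=|\alpha_y-\beta_y|$, and set

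$$g_y^2=\delta^2+\sum_{s=y-n}^{y+n-1}|\psi^y_{s+1}-\psi^y_s|^2,\qquad Y_y=(2n+1)p_0-\sum_{s=y-n}^{y+n-1}P_s .$$

By (9), $Y_y\ge0$. Every amplitude in this window is within $C\sqrt n\,g_y$ of $\alpha$. We estimate $F_y$ in two ways.

For the first estimate, use (12) outside the window. Inside it, replace the amplitudes by $\alpha$ in the non-kinetic terms and use (10). The combined error is at most $C\Gamma(|\alpha|^2+n^{3/2}g_y|\alpha|+n^2g_y^2)$, so

$$F_y\ge\tfrac12\tau g_y^2+2\Gamma\langle Y_y\rangle_\alpha-C\Gamma|\alpha|^2.\tag{14}$$

For the second, add $(1-k/n)(\alpha_y-\beta_y)$ to the right-hand amplitudes $\psi^y_{y+k}$, $0\le k\le n$. The result is single-valued, so its $\sum\tilde q_s$ is non-negative. The modification raises this sum by at most

$$\frac{2\tau g_y\delta}{\sqrt n}+\frac{\tau\delta^2}n+C\Gamma n\,\delta\,(|\alpha|+\sqrt n\,g_y)\le\tfrac12\tau\delta^2+\frac Cn(\tau g_y^2+\Gamma|\alpha|^2).$$

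Hence

$$F_y\ge\tfrac12\tau\delta^2-\frac Cn(\tau g_y^2+\Gamma|\alpha|^2).\tag{15}$$

Take a convex combination which gives (14) the weight $C_1/n$, with $C_1$ a sufficiently large constant. Then $g_y$ may be dropped, and

$$F_y\ge\tfrac14\tau\delta^2+\frac\Gamma n\langle Y_y\rangle_\alpha-\frac{C\Gamma}n|\alpha|^2.\tag{16}$$

It remains to treat the exchange term in $X_y$. Let $d^2=\sum_y(|\alpha_y-\beta_y|^2+|\beta_y-\alpha_{y+1}|^2)$. Replace both vectors in that term by $\alpha_y$, and average $P_y$ over the window as we did for $p$. This gives

$$2a\,{\rm Re}\sum_y\langle\beta_y,P_y\alpha_{y+1}\rangle\ge ap_0\,\mathcal N-\frac an\sum_y\langle Y_y\rangle_{\alpha_y}-C\Gamma n\,d\sqrt{\mathcal N}.\tag{17}$$

The last term is at most $\frac14\tau d^2+C\Gamma\mathcal N/n$ in magnitude. The terms in $d^2$ and $Y_y$ are absorbed by (16) and by the kinetic part of $X_y$. Thus (13) holds with

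$$V_-=\frac\lambda2+ap_0-\frac{C\Gamma}n\ge\Big(2p_0-\frac Cn\Big)\Gamma ,$$

where we used (10). Since $2p_0=4\ln2$, statement (i) is proved.

We now return to the full chain, and show that

$$E_1-E_0=\frac\Delta2+2V-\lambda+o(t^2),\qquad E_{-1}-E_0=\frac\Delta2+o(t^2).\tag{18}$$

This needs an argument, since the remainder in (5) is extensive. In this argument, and in the derivation of eqn (19), constants may depend on the fixed parameters. After a Jordan-Wigner transformation the state on an interval can be replaced by any other, and only the terms of $H'$ meeting that interval are affected.

The upper bounds are simple. Comparison with a defect-free state shows that the neutral ground state has defect density $O(t^2)$. Some interval of any given length $n_0$ therefore contains a defect with probability only $O(n_0t^2)$. Replace the state there by a nearly optimal one-hole or one-vacancy state, supported away from the ends. The energy rises by that of the inserted state, with an error of at most $C(n_0t^3+n_0^2t^4)$. Now let $t\to0$ and then $n_0\to\infty$.

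For the lower bounds we must locate the excess charge among the many virtual defects. We claim that for any state with $Q\ne0$, and any large power of two $n_0$, there is a state of the same charge with two properties. Its energy is higher by at most $Ct^2n_0^{-1/4}$, and a certain interval of at most $n_0$ cells contains a defect with certainty.

To see this, let $\theta(x)=1$ if the cells up to $x$ carry a net charge, and $\theta(x)=0$ otherwise. Then $\theta=0$ for $x\le0$ and $\theta=1$ for $x\ge L$. Let $m(\Lambda)$ be the mean of $\theta$ over an interval $\Lambda$ of integers. Start with $\Lambda$ centred on the origin, its length a power of two so large that $m(\Lambda)$ is close to $\frac12$ in every configuration.

Given $\Lambda$ of length $n$, put $\gamma=n^{-1/4}$. For each subinterval $\Lambda'$ of length $n/2$ define the diagonal operators

$$f_{\Lambda'}=\max\Big(0,\,1-\frac{|m(\Lambda')-m(\Lambda)|}{\gamma}\Big),\qquad \chi_{\Lambda'}=f_{\Lambda'}\Big/\Big(\sum_{\Lambda''}f_{\Lambda''}^2\Big)^{1/2}.$$

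As $\Lambda'$ slides across $\Lambda$ its mean crosses $m(\Lambda)$, in steps of at most $2/n$. Hence $\sum f^2\ge\gamma n/32$. Changing $\theta$ at one point changes each $f$ by at most $3/(\gamma n)$, and so changes the unit vector $\chi$ by a squared length of at most $C/(\gamma^3n^2)$.

In the occupation basis the IMS localisation formula [11] reads

$$\sum_{\Lambda'}\langle\chi_{\Lambda'}\Psi,H'\chi_{\Lambda'}\Psi\rangle-\langle\Psi,H'\Psi\rangle=-\frac12\sum_{i,i'}\bar\Psi_iH'_{ii'}\Psi_{i'}\,|\chi(i)-\chi(i')|^2 .$$

A term of $H'$ on $I$ changes $\theta$ only within $I$, so it contributes only if $I$ meets $\Lambda$. Taking absolute values of its matrix elements increases its norm by at most a factor $2^{|I|}$. By (5) the right side is therefore at most $Ct^2/(\gamma^3n)=Ct^2n^{-1/4}$.

Keep the $\chi_{\Lambda'}\Psi$ with the lowest Rayleigh quotient, and repeat down to length $n_0$. Both the energy cost and the drift of $m$ are geometric series, bounded by $Ct^2n_0^{-1/4}$ and $Cn_0^{-1/4}$ respectively. On the final interval $0<m<1$. So $\theta$ is not constant there, and a defect is present. This proves the claim.

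Apply this to a ground state of charge $Q\neq0$, and replace the final interval by a defect-free state. The energy falls by at least $\Delta/2-Cn_0t^2$. It follows that the lowest energy over all sectors is $E_0$, and that $E_Q\ge E_0+\Delta/4$ for all $Q\ne0$ when $t$ is small.

Now take $Q=\pm1$ and enlarge the interval by $n_0$ cells on each side. Clearing the enlarged interval of defects cannot take the energy below $E_0$. By the upper bounds in (18), its mean number of defects is thus at most three. We can therefore choose an intermediate interval $I$ such that a defect lies within three sites of its ends with probability at most $C/n_0$. Ends of the chain itself need no such condition, since there the one-hole form is a restriction of $h$ and the vacancy form remains non-negative.

Clear $I$ of defects. The boundary terms and the remainder contribute at most $C(t^2/n_0+n_0t^3)$. The terms of $D+H_2$ inside $I$ conserve both its charge and its value of $D$, so there are three cases:

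- If $I$ holds a single defect of cost $\Delta/2$ and charge $Q$, the gain is at least the value given in (18).
- If it holds a single such defect of charge $-Q$, the gain is $\Delta/2-O(t^2)$. The state left behind is charged, and lies at least $\Delta/4$ above $E_0$.
- Otherwise the gain exceeds $\Delta/2$ by an amount of order one.

Letting $t\to0$ and then $n_0\to\infty$ proves (18). Hence $E_{gap}=\omega_0+o(t^2)$, with $\omega_0=\Delta+2V-\lambda$.

Consider next the optical spectrum. Pass to a subsequence along which the spatially averaged ground state converges on local operators. The limit has no defects, so it is a translation invariant state, $\rho$, of the copper spins.

By the Lieb-Mattis theorem [12], the ground state of (1) is a unique singlet, with amplitudes of one sign when all up-spin operators are placed before all down-spin operators. In site order its sign therefore changes whenever two neighbouring antiparallel spins are exchanged. Absorb this Marshall sign into the basis. Then $\rho$ and all the $P_s$ have non-negative matrix elements. Moreover, by rotational invariance, two neighbouring spins are antiparallel with probability at least $\frac13$.

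Regard $h_X$ as a matrix indexed by $k=(x,y)$ whose entries are spin operators. We claim that the line shape $\nu$ is given by

$$\int f\,d\nu=\frac12\sum_{k_0,k}\rho\Big(f\big((h_X+\lambda)/t^2\big)_{k_0k}\Big),\tag{19}$$

where $k_0$ runs over the two contact states with $y=0$, and $k$ over all contact states.

Indeed, let $f(\xi)=\int\hat f(r)e^{ir\xi}dr$ be smooth and of compact support. Since $H-E_0\ge0$, the correlation function may be replaced by a commutator when $t$ is small:

$$\int f\Big(\frac{\omega-\omega_0}{t^2}\Big)J(\omega)\,d\omega=\int dr\,\hat f(r)\,e^{-ir\omega_0/t^2}\sum_{l,l'}\langle0|[j_{l'},j_l(r/t^2)]|0\rangle .\tag{20}$$

In the interaction picture with respect to $D$, the Hamiltonian (5) has local strength $O(t^2)$. By the Lieb-Robinson bound [13], the commutator then decays exponentially in $|l-l'|$ beyond a distance $C|r|$, uniformly in $t$ and $L$. The sum over $l'$ is at most $C(1+|r|)$, so we may take the limit at fixed $r$ and $l-l'$.

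In this limit the remainder in (5), acting for a time $r/t^2$, changes a local operator by $O(t)$. So does the canonical transformation. We may thus evolve with $D+H_2$ and take expectations in $\rho$. Acting on a defect-free state, $j$ creates all the contact states with the same amplitude, owing to our sign convention for $\psi$. One ordering in the commutator gives (19). The other gives $f$ at an argument near $-2\Delta/t^2$, which is zero.

Eqn (19) shows that $\nu$ is a probability measure carried by the spectrum of $(h_X+\lambda)/t^2$. From (7), its mean is

$$t^2\int\xi\,d\nu=2\tau+\lambda-V-b\,\rho(P_0).$$

By (10) this is negative for $V>2\tau+6\Gamma$. This proves (ii).

To prove (iii) we must show that the lowest bound states absorb light. The last term of $X_y$ has the wrong sign for a direct Perron-Frobenius argument, but this can be overcome. Write $h_X=h_0-W$, where $h_0$ is $\tau$ times the positive Laplacian of the square lattice $(x,y)$.

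The troublesome term combines with two diagonal terms of (6) to give $-a\langle P_y\rangle_{\beta_y-\alpha_{y+1}}$. We combine this with the term $-a\langle P_y\rangle_{\psi(y,y+1)}$, using the parallelogram law, to obtain

$$-\frac a2\sum_\pm\langle P_y\rangle_{\psi(y,y+1)\pm(\beta_y-\alpha_{y+1})}.$$

Now $W$ is a sum, with non-negative coefficients, of terms $|e\rangle\langle e|\otimes P_s$ and $|e\rangle\langle e|\otimes1$. Each lattice vector $e$ has a support of diameter at most two. Its components sum to at least one, and their moduli sum to at most three.

Let $G=(h_0+\mu)^{-1}$, which is the Green function of a random walk killed at rate $\mu$. For neighbouring $k',k''$ we have $G_{kk'}\ge\kappa\,G_{kk''}$, where $\kappa$ is the probability that the walk reaches $k''$ from $k'$. Since the planar walk is recurrent, $\kappa\to1$ as $\mu/\tau\to0$. Fix $\mu/\tau$ so that $9(\kappa^{-4}-1)<1$. Then all the numbers $\langle e|G|e'\rangle$ and $\langle k|G|e\rangle$ are strictly positive.

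Choose $c_0$ and $\epsilon_0$ so that $\|W\|\le V+C\Gamma<\mu$ for $V\le c_0\tau$. The series

$$\mathcal G=(h_X+\mu)^{-1}=G+GWG+\cdots$$

then converges. Each entry of $\mathcal G$ is a combination of all products of the $P_s$, with strictly positive coefficients. We may therefore discard the off-diagonal terms in (19), and obtain

$$\int\frac{d\nu}{(t^2\xi-\lambda+\mu)^{m}}\ge\frac12\int d\rho(\sigma)\,\langle k_0\sigma|\mathcal G^m|k_0\sigma\rangle ,\tag{21}$$

where $\sigma$ runs over classical spin configurations.

By Poincaré recurrence, $\sigma$ has infinitely many spins of each sign with probability at least $\frac13$. For such a $\sigma$ any local spin pattern can be produced by a finite permutation. On the space spanned by these permutations, $\mathcal G$ therefore has norm $(\mu-\lambda-B)^{-1}$, and all its matrix elements are strictly positive.

For any non-negative unit vector $\phi$ of finite support we then have $\mathcal G|k_0\sigma\rangle\ge c\,\phi$ componentwise, with some $c>0$. Hence

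$$\langle k_0\sigma|\mathcal G^{m+2}|k_0\sigma\rangle\ge c^2\langle\phi|\mathcal G^m|\phi\rangle\ge c^2\langle\phi|\mathcal G|\phi\rangle^m,$$

and $\langle\phi|\mathcal G|\phi\rangle$ can be taken arbitrarily close to the norm. By Fatou's lemma the $m$th root of the left side of (21) tends to $(\mu-\lambda-B)^{-1}$. So the support of $\nu$ reaches $-B/t^2$, which proves (iii) for $V\le c_0\tau$.

For $c_0\tau\le V\le3\tau$, each moment of $\nu$, with energies in units of $\tau$, is within $O(\epsilon)$ of its value at $a=b=0$, uniformly in $\rho$ and $V$. The supports are bounded, so the measures are weakly close. At $a=b=0$ the spins drop out, and $\nu$ has an atom at $t^2\xi=-V^2/(2\tau+V)$ of weight $1-4\tau^2/(2\tau+V)^2$. Weight therefore remains in the gap for small $\epsilon$. Larger values of $V$ are covered by (ii), and the proof is complete.

The origin of the threshold can be read from (11). The kinetic cost of confining the pair is of second order in its inverse size, $1-z$, and cannot prevent binding. What competes with $V$ at first order is the exchange energy that the hole loses when a neighbouring copper is empty. Accordingly $V_c/\tau\to0$ as $U_d,U_p\to\infty$, although both bandwidths stay at $4\tau$.

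The threshold $2b$ of Penc and Stephan [4] belongs to the opposite limit, $\epsilon\to\infty$, and satisfies (2). Table 1 compares (2) with the extrapolated values of ref. [2]. The comparison is only indicative, since $t/\Delta$ is not small there and the last row lies on the excluded resonance. Nevertheless all four values lie within the bounds, and the scale $a+b$ accounts for their decrease with $\Delta$ and $U_p$. For $\Delta=4t$ and $U_d\to\infty$ the upper bound is $0.75t$ at $U_p=0$ and $0.375t$ at $U_p=4t$, against the variational estimates $1.22t$ and $1.05t$ quoted in ref. [2].

To conclude, the exciton threshold of the infinite copper-oxide chain at small $t$ is set by the copper-oxygen exchange, through the bounds (2). For $U_d,U_p\gg\Delta$ it is asymptotically

$$V_c\simeq4\ln2\;t^2\Big(\frac1{U_d}+\frac1{U_p}\Big),$$

and it coincides with the onset of absorption inside the gap. For larger $\epsilon$, statement (ii) places that onset within a constant factor of $V_c$, but we have not shown that the lowest bound state is optically active. We have also not determined whether the exciton line is sharp, and our results do not cover the metallic regime studied in ref. [2].

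**References**

[1] K. W. Kim *et al.*, *Bound excitons in Sr$_2$CuO$_3$*, arXiv:0806.2083.

[2] C. Vermeulen, W. Barford and E. R. Gagliano, arXiv:cond-mat/9503081.

[3] C. Vermeulen and W. Barford, arXiv:cond-mat/9502096.

[4] K. Penc and W. Stephan, arXiv:cond-mat/0009357.

[5] H. Matsueda, T. Tohyama and S. Maekawa, arXiv:cond-mat/0408172.

[6] F. H. L. Essler, F. Gebhard and E. Jeckelmann, arXiv:cond-mat/0103406; E. Jeckelmann, arXiv:cond-mat/0208480.

[7] T. Grover, arXiv:2612.19847.

[8] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[9] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[10] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938); C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 and 327 (1966).

[11] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

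[12] E. H. Lieb and D. C. Mattis, Phys. Rev. **125**, 164 (1962).

[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for time-dependent interactions, B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

&nbsp;

| $\Delta$ | $U_p$ | $a/2+b$ | Threshold of ref. [2] | $3(a+b)$ | Threshold$/(a+b)$ |
|---|---|---|---|---|---|
| 2 | 0 | 0.42 | 1.29 | 2.00 | 1.9 |
| 2 | 4 | 0.25 | 0.88 | 1.00 | 2.6 |
| 4 | 0 | 0.38 | 0.94 | 1.50 | 1.9 |
| 4 | 4 | 0.31 | 0.77 | 1.13 | 2.1 |

**Table 1.** The bounds (2) and the extrapolated thresholds reported in ref. [2], for $U_d=8t$. Energies are in units of $t$.
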